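\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathcal C}
\newcommand\bd{{\bf d}}
\newcommand\br{{\bf r}}
\newcommand\gR{\mathscr R}
\newcommand\gL{\mathscr L}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\de\delta
\newcommand\si\sigma
\newcommand\om\omega
\newcommand\lam\lambda
\newcommand\Om\Omega
\newcommand\ot\otimes
\newcommand\wh\widehat
\newcommand\wt\widetilde
\newcommand\ol\overline
\newcommand\dep{\operatorname{depth}}
\newcommand\AND{\qquad\text{and}\qquad}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm}
\newcommand\pfcase[1]{\medskip\noindent{\bf Case #1.}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
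\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Free star-regular monoids and the identities\\ of the Moore--Penrose inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that Penrose's four equations are complete: together with the laws of an involution semigroup, they imply every identity in multiplication, conjugate transposition and Moore--Penrose inversion that holds for complex matrices of all sizes. Equivalently, matrix monoids generate the whole variety of star-regular semigroups. The proof rests on an explicit construction of the free star-regular monoid, which also shows that these identities can be recognised in polynomial time. Matrices of a fixed size behave in the opposite way. For every $n\geq2$, the identities of $n\times n$ matrices under multiplication and Moore--Penrose inversion, with or without conjugate transposition, have no finite basis. This was shown for $n=2$ by Auinger, Dolinka and Volkov.

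\medskip\noindent
\emph{Keywords}: Moore--Penrose inverse, star-regular monoids, free objects, word problem, matrix identities, finite basis problem.

\medskip\noindent
MSC: 20M07, 20M05, 20M17, 15A09.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

A \emph{Moore--Penrose inverse} of an element $a$ of a semigroup with involution is an element $a^+$ satisfying
\begin{equation}\label{eq:P}
aa^+a=a,\qquad a^+aa^+=a^+,\qquad (aa^+)^*=aa^+\AND (a^+a)^*=a^+a.
\end{equation}
There is at most one such element, and Penrose showed that every complex matrix has one~\cite{Penrose}. Drazin \cite{Drazin} took these equations as axioms, calling a semigroup \emph{$*$-regular} (or star-regular) if all of its elements have Moore--Penrose inverses. The resulting class is large. It contains the regular $*$-semigroups of Nordahl and Scheiblich \cite{NS}, in which $a^+=a^*$, and hence all inverse semigroups and the classical diagram monoids. East and Azeef Muhammed have recently shown that twisted diagram monoids over the integers are also $*$-regular, and have characterised star-regularity for a wide class of twisted products \cite{EA}.

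As the stock of examples grows, one would like to know how much of the class is accounted for by matrices, the example on which it was modelled. For groups and inverse semigroups the corresponding question is settled by the theorems of Cayley and Wagner--Preston. No such embedding theorem holds here, since even the five-element Temperley--Lieb monoid has no faithful $*$-representation by complex matrices (Remark \ref{rem:diagram}). However, $*$-regular semigroups form a variety, and this leads to three questions about identities in the operations $\cdot$, ${}^*$ and~${}^+$:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} Does every identity that holds for matrices of all sizes follow from Drazin's axioms?
\item\label{II} Can one decide whether a given identity follows from these axioms?
\item\label{III} Do the identities of matrices of one fixed size have a finite basis?
\end{enumerate}

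We answer all three. The answer to \ref{I} is yes (Theorem \ref{thm:main} and Corollary \ref{cor:main}), so that every $*$-regular semigroup is a homomorphic image of a subalgebra of a product of matrix monoids. Thus the positivity of the inner product, which the axioms do not mention, is responsible for no additional identities. The answer to \ref{II} is also yes, and polynomial time suffices (Theorem~\ref{thm:WP}). The answer to \ref{III} is no, for every size $n\geq2$ (Theorem~\ref{thm:NFB}).

The closest earlier work is that of Auinger, Dolinka and Volkov \cite{ADV}, who answered \ref{III} for $2\times2$ matrices and left the larger sizes open. We know of no earlier answer to \ref{I} or \ref{II}. Pol\'ak~\cite{Polak} solved the word problem for free \emph{regular $*$-semigroups}; the term `$*$-regular' in his title refers to this smaller variety. Bernauer, Hofstadler and Regensburger \cite{BHR} derive statements about Moore--Penrose inverses from \eqref{eq:P} by a Gr\"obner basis semi-decision procedure, which covers more general statements than ours but need not terminate on false ones. For $*$-regular \emph{rings}, where addition may occur inside ${}^+$ and the theory is quite different, see \cite{Herrmann,HN}.

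Several of our methods have precedents. The recursion on triples and the rewriting rules of Section \ref{sect:free} have the same shape as those in Oliveira's construction of regular semigroups weakly generated by idempotents \cite{Oliveira}; here the triples carry elements of free groupoids with involution. Positive functionals with rapidly growing values were used by Popovych and Vynogradov \cite{PV} to represent $*$-algebras on pre-Hilbert spaces, and approximation by finite-dimensional corners is a known tool for $*$-regular rings (see \cite{HN}). Section \ref{sect:NFB} follows the critical semigroup method, as does \cite{ADV}, but with different identities and different critical semigroups.

The paper has four further sections. Section \ref{sect:prelim} fixes terminology. In Section \ref{sect:free} we construct the free $*$-regular monoid and solve its word problem. In Section \ref{sect:matrices} we prove a convexity property of this monoid, and use it to separate its elements by rational matrices. Section \ref{sect:NFB}, which is independent of the previous two, treats matrices of a fixed size.

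\section{Preliminaries}\label{sect:prelim}

This section records what we need about star-regular semigroups (Section \ref{subsect:S}) and free groupoids (Section \ref{subsect:G}). For background see \cite{Drazin,NP,BS}.

\subsection{Star-regular semigroups}\label{subsect:S}

We regard a $*$-regular semigroup as an algebra $(S,\cdot,{}^*,{}^+)$ satisfying \eqref{eq:P} and
\begin{equation}\label{eq:I}
(ab)c=a(bc),\qquad (ab)^*=b^*a^*\AND a^{**}=a.
\end{equation}
A \emph{term} is an expression built from variables using these three operations. Since Moore--Penrose inverses are unique, any map between $*$-regular semigroups that preserves $\cdot$ and ${}^*$ also preserves~${}^+$. Adjoining an identity element preserves $*$-regularity. The following consequences of the axioms are standard:
\begin{equation}\label{eq:basic}
\begin{aligned}
a^{*+}&=a^{+*},&\qquad a^+&=a^*a^{+*}a^+=a^+a^{+*}a^*,\\
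(aa^*)^+&=a^{+*}a^+,& a^*&=a^+aa^*=a^*aa^+.
\end{aligned}
\end{equation}

An element $h$ is \emph{Hermitian} if $h^*=h$, and a \emph{projection} is a Hermitian idempotent. We write $\bd(a)=aa^+$ and $\br(a)=a^+a$. These are the unique projections in the $\gR$-class and the $\gL$-class of~$a$, respectively, where $\gR$ and $\gL$ are Green's relations. We have $\br(a)=\bd(a^*)$ and $\bd(aa^*)=\br(aa^*)=\bd(a)$.

If $K$ is a subfield of $\mathbb C$ closed under conjugation, then the matrix monoid $M_n(K)$ is $*$-regular with respect to conjugate transposition. Matrices and operators act on the right, so that $\br(a)$ is the orthogonal projection onto the row space of $a$. Padding with zero rows and columns preserves all three operations, as does the Kronecker product.

\subsection{Categories and free groupoids}\label{subsect:G}

Morphisms are composed from left to right, and $1_\si$ denotes the identity at an object $\si$. An \emph{involution} of a category assigns to each morphism $u:\si\to\tau$ a morphism $u^*:\tau\to\si$, in such a way that $u^{**}=u$ and $(uv)^*=v^*u^*$. Again $u$ is \emph{Hermitian} if $u^*=u$, which forces $\si=\tau$.

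Each morphism $g$ of the \emph{free groupoid} on a directed graph is represented by a unique reduced path in the edges and their formal inverses; we denote its length by $|g|$. Suppose the graph has a map $e\mapsto e^*$ on its edges that interchanges sources and targets, with $e^{**}=e$. This extends to an involution of the groupoid, which sends edges to edges and inverse edges to inverse edges. Consequently no cancellation occurs in the product $g^*g$, and so
\begin{equation}\label{eq:len}
|g^*|=|g|\AND |g^*g|=2|g|.
\end{equation}

\section{The free star-regular monoid}\label{sect:free}

Fix a set $X$. In Section \ref{subsect:C} we build a category $\CC$ with involution, and obtain normal forms for its morphisms. In Section \ref{subsect:F} we show that one of its endomorphism monoids is the free $*$-regular monoid on $X$. The word problem is treated in Section \ref{subsect:WP}.

\subsection{The construction}\label{subsect:C}

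We define sets $V_n$, and groupoids with involution $G_n$ having object set $V_n$, by recursion on $n\geq0$. For $n\geq1$, each $\si\in V_n$ will have a \emph{parent} $\si^-\in V_{n-1}$, and a \emph{partner} $\si'\in V_n$ with $\si'\neq\si=\si''$.

Let $G_0$ be the trivial groupoid on $V_0=\{o\}$. Let $V_1=\{x,x':x\in X\}$ be the union of two disjoint copies of $X$, all of whose elements have parent $o$. Now suppose $n\geq1$, and that $G_{n-1}$ and $V_n$ have been defined.
\begin{itemize}
\item Let $G_n$ be the free groupoid on the graph with vertex set $V_n$ and the following edges. For each $\si\in V_n$ there is an edge $c_\si:\si\to\si'$, and there is a loop $b_{\si,h}:\si\to\si$ for each non-identity Hermitian morphism $h:\si^-\to\si^-$ of $G_{n-1}$. The involution is given by $c_\si^*=c_{\si'}$ and $b_{\si,h}^*=b_{\si,h}$. When $h=1_{\si^-}$ we interpret $b_{\si,h}$ as $1_\si$.
\item Let $V_{n+1}$ consist of all triples $\om=(\si,h,\tau)$, where $\si,\tau\in V_n$ and $h:\si^-\to\tau^-$ belongs to~$G_{n-1}$, such that $(\si,h,\tau)\neq(\tau,h^*,\si)$. Put $\om^-=\si$ and $\om'=(\tau,h^*,\si)$.
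\end{itemize}
Let $V$ and $G$ be the disjoint unions of the $V_n$ and of the $G_n$. The elements of $V_n$ and $G_n$ are said to have \emph{level} $n$.

The category $\CC$ is obtained from $G$ by freely adjoining morphisms $\de_\si:\si^-\to\si$ and $\de_\si^*:\si\to\si^-$ for each $\si\in V\setminus\{o\}$, and then imposing the relations
\begin{enumerate}[label=\textup{\textsf{(R\arabic*)}},leftmargin=12mm]
\item\label{R1} $\de_\si^*h\de_\si=b_{\si,h}$, for each Hermitian $h:\si^-\to\si^-$ from $G$,
\item\label{R2} $\de_\si^*h\de_\tau=\de_\om c_\om\de_{\om'}^*$, for each $\om=(\si,h,\tau)\in V$.
\end{enumerate}
Every composable product $\de_\si^*h\de_\tau$ with $h\in G$ is the left side of exactly one relation. The set of relations is closed under ${}^*$, so $\CC$ inherits an involution. As a guide, one may think of the objects as subspaces of an inner product space $o$, of $G$ as a groupoid of isomorphisms between them, and of $\de_\si$ as the orthogonal projection from $\si^-$ onto its subspace $\si$.

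A \emph{word} is a composable sequence $g_0\varepsilon_1g_1\cdots\varepsilon_kg_k$, where $k\geq0$, each \emph{letter} $\varepsilon_i$ has the form $\de_\si$ or~$\de_\si^*$, and each \emph{entry} $g_i$ belongs to $G$. Identity entries are usually not displayed, and when words are concatenated the two entries that meet are multiplied. A word, or the morphism it represents, is \emph{descending} if it has no starred letters, and is \emph{trim} if in addition its last entry is an identity.

\begin{lemma}\label{lem:NF}
Every morphism of $\CC$ is uniquely of the form $\lam g\rho^*$, where $\lam$ and $\rho$ are trim words and $g\in G$. This normal form is reached from any representing word by applying \ref{R1} and \ref{R2} from left to right, in any order.
\end{lemma}

\begin{proof}
Call a pair of letters of a word an \emph{inversion} if the earlier is starred and the later is not. Each rewriting step decreases the number of inversions, so rewriting terminates. Two distinct occurrences of left sides have no letter in common, so the corresponding steps can be performed in either order with the same result. By Newman's Lemma \cite{Newman}, each morphism is represented by a unique irreducible word. The irreducible words are those with no inversions, and each of these factorises uniquely in the stated form.
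\end{proof}

We call $g$ the \emph{core} of $u=\lam g\rho^*$, and define $\dep(u)$ to be the level of $g$. This is the greatest level of an entry in the normal form. Rewriting never decreases the greatest level of an entry, so
\begin{equation}\label{eq:depth}
\dep(uv)\geq\max(\dep(u),\dep(v)).
\end{equation}
A morphism between objects of level $n$ has depth at least $n$, with equality if and only if it belongs to $G_n$.

\begin{lemma}\label{lem:desc}
If $\al$ is descending, then $\al^*\al\in G$.
\end{lemma}

\begin{proof}
This is clear if $\al\in G$. Otherwise $\al=\al_1\de_\si g$, with $\al_1$ descending and $g\in G$. By induction the Hermitian morphism $h=\al_1^*\al_1$ belongs to $G$, and then $\al^*\al=g^*b_{\si,h}g$ by \ref{R1}.
\end{proof}

\subsection{Freeness}\label{subsect:F}

Let $F$ be the monoid of all morphisms $o\to o$ in $\CC$. We identify $x\in X$ with $\de_xc_x\de_{x'}^*\in F$.

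\begin{thm}\label{thm:free}
The monoid $F$ is the free $*$-regular monoid on $X$. If $u\in F$ has normal form $\lam g\rho^*$, then
\begin{equation}\label{eq:MP}
u^+=\rho\cdot(\rho^*\rho)^{-1}g^{-1}(\lam^*\lam)^{-1}\cdot\lam^*.
\end{equation}
\end{thm}

The right side of \eqref{eq:MP}, which imitates the classical formula for a full-rank factorisation of a matrix \cite{BG}, is defined by Lemma \ref{lem:desc}. Taking it as the definition of $u^+$, we obtain
\begin{equation}\label{eq:dr}
uu^+=\lam(\lam^*\lam)^{-1}\lam^*\AND u^+u=\rho(\rho^*\rho)^{-1}\rho^*,
\end{equation}
from which the equations \eqref{eq:P} are immediate. So $F$ is $*$-regular, and the theorem follows from the next two lemmas.

\begin{lemma}\label{lem:gen}
As a $*$-regular monoid, $F$ is generated by $X$.
\end{lemma}

\begin{proof}
Define $\iota_\si:o\to\si$ by $\iota_o=1_o$ and $\iota_\si=\iota_{\si^-}\de_\si$. Since $\de_\si^*\de_\si=1_\si$ by \ref{R1}, we have $\iota_\si^*\iota_\si=1_\si$. For a morphism $u:\si\to\tau$ put $\ol u=\iota_\si u\iota_\tau^*\in F$. The map $u\mapsto\ol u$ preserves composition and the involution, and fixes $F$ pointwise. Moreover, $\ol{g^{-1}}=\ol g^{\,+}$ for $g\in G$, and
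\[
\ol{\de_\si}=\ol{\de_\si^*}=\ol{1_\si}=\bd(\ol{c_\si})\qquad\text{for $\si\neq o$.}
\]
So it is enough to show that $\ol e$ belongs to the $*$-regular submonoid generated by $X$, for each edge $e$. This follows by induction on the level, treating the $c$-edges of each level before its $b$-edges. Indeed, $\ol{c_x}=x$ and $\ol{c_{x'}}=x^*$, while \ref{R2} and \ref{R1} give
\[
\ol{c_{(\si,h,\tau)}}=\ol{1_\si}\;\ol h\;\ol{1_\tau}\AND\ol{b_{\si,h}}=\ol{1_\si}\;\ol h\;\ol{1_\si}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:univ}
Any map $\phi$ from $X$ to a $*$-regular monoid $S$ extends to a morphism $F\to S$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the category with involution whose objects are the projections of $S$, and in which the morphisms $p\to q$ are the elements of $pSq$. Each $a\in S$ is an isomorphism $\bd(a)\to\br(a)$ of $\mathcal K$, with inverse $a^+$. We construct involution-preserving functors $G_n\to\mathcal K$, written $\si\mapsto p_\si$ and $g\mapsto\wh g$, such that:
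\begin{enumerate}[label=(\alph*)]
\item\label{ua} $p_{\si^-}p_\si=p_\si=p_\si p_{\si^-}$ for each $\si\neq o$, and
\item\label{ub} for each Hermitian $h\in G_n$ we have $\wh h=yy^*$ for some $y\in S$.
\end{enumerate}
Begin with $p_o=1$. Given the functors at levels below $n\geq1$, define the images of the $c$-edges of level $n$ by
\[
\wh{c_x}=\phi(x),\qquad\wh{c_{x'}}=\phi(x)^*\qquad\text{or}\qquad\wh{c_\om}=p_\si\wh hp_\tau\quad\text{for }\om=(\si,h,\tau),
\]
as appropriate. For $\si\in V_n$ put $p_\si=\bd(\wh{c_\si})$. Then \ref{ua} holds, and since $\wh{c_\si}^*=\wh{c_{\si'}}$ we see that $\wh{c_\si}$ is an isomorphism $p_\si\to p_{\si'}$.

Next, send an edge $b=b_{\si,h}$ of level $n$ to $\wh b=p_\si\wh hp_\si$. By \ref{ub} at level $n-1$ we have $\wh h=yy^*$, and so $\wh b=(p_\si y)(p_\si y)^*$. Also
\[
p_\si=p_\si p_{\si^-}=p_\si y\cdot y^*\wh{h^{-1}},
\]
so $p_\si y$ is $\gR$-related to $p_\si$. Hence $\bd(\wh b)=\br(\wh b)=\bd(p_\si y)=p_\si$, and $\wh b$ is a Hermitian automorphism of~$p_\si$. As $G_n$ is free, these assignments extend to an involution-preserving functor. Comparing a reduced path with its image under ${}^*$, we see that a Hermitian element of $G_n$ has the form $zz^*$ or $zb^{\pm1}z^*$, where $b$ is a $b$-edge. Both $\wh b$ and $\wh b^+$ have the form $vv^*$, the latter by \eqref{eq:basic}, and so \ref{ub} holds at level $n$.

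Finally, using \ref{ua}, send $\de_\si$ and $\de_\si^*$ to $p_\si$, regarded as a morphism $p_{\si^-}\to p_\si$ or $p_\si\to p_{\si^-}$. Relations \ref{R1} and \ref{R2} are preserved by construction, so we obtain an involution-preserving functor $\CC\to\mathcal K$. Its restriction to $F$ sends $x$ to $p_x\phi(x)p_{x'}=\phi(x)$.
\end{proof}

\subsection{Consequences}\label{subsect:WP}

By \eqref{eq:dr}, two elements $\lam g\rho^*$ of $F$ are $\gR$-related precisely when they have the same $\lam$, and $\gL$-related precisely when they have the same $\rho$. For a trim word $\lam:o\to\si$, the map $g\mapsto\lam g(\lam^*\lam)^{-1}\lam^*$ is therefore an isomorphism from the vertex group of $G$ at $\si$ onto the maximal subgroup containing the projection $\lam(\lam^*\lam)^{-1}\lam^*$. Since every idempotent is $\gR$-related to a projection, we obtain:

\begin{cor}
The maximal subgroups of $F$ are free groups.\hfill\qed
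\end{cor}

\begin{eg}
Let $x,y\in X$ and $\om=(x',1_o,y)$. Then $xy=\de_xc_x\de_\om\cdot c_\om\cdot\de_{\om'}^*c_y\de_{y'}^*$, and
\begin{align*}
(xy)^+&=\de_{y'}c_{y'}\de_{\om'}\cdot b_{\om',c_yc_{y'}}^{-1}\,c_\om^{-1}\,b_{\om,c_{x'}c_x}^{-1}\cdot\de_\om^*c_{x'}\de_x^*,\\
y^+x^+&=\de_{y'}c_y^{-1}\de_{\om'}\cdot c_{\om'}\cdot\de_\om^*c_x^{-1}\de_x^*.
\end{align*}
These normal forms differ, which reflects the familiar failure of the reverse order law.
\end{eg}

\begin{thm}\label{thm:WP}
One can decide in polynomial time whether an identity follows from \eqref{eq:P} and~\eqref{eq:I}.
\end{thm}

\begin{proof}
Let the identity have length $N$. By Theorem \ref{thm:free}, it suffices to compute the normal forms of all subterms, working upwards from the variables, and to compare those of the two sides.

To avoid writing out nested subscripts, we keep a table of the objects and edges encountered so far, and refer to them by their addresses. Thus an element of $G$ is stored as its source and a reduced list of signed addresses. An object $(\si,h,\tau)$ or an edge $b_{\si,h}$ or $c_\si$ is stored in terms of such data, and is added only if it is not already in the table. By induction on the level, equality of objects, of edges and of elements of $G$ is then literal equality of the stored data.

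A variable contributes one starred and one unstarred letter, and neither rewriting nor the unary operations increase these numbers. So a product of two normal forms has at most $N^2$ inversions, and is normalised in at most $N^2$ steps. Applying ${}^*$ needs no rewriting. Applying \eqref{eq:MP} needs at most $2N$ steps, to compute $\lam^*\lam$ and $\rho^*\rho$; as $\lam$ and $\rho$ are trim, each of these is a single edge or an identity. There are therefore $O(N^3)$ steps in all, each adding $O(1)$ items to the table. The total length of the entries of a word grows by at most $1$ in a rewriting step, and by at most $2$ in passing from $u$ to $u^+$. Hence all words and table items have polynomial size.
\end{proof}

\section{Matrices of arbitrary size}\label{sect:matrices}

Here is our main result.

\begin{thm}\label{thm:main}
Let $t_1,\ldots,t_k$ be terms over $X$ that represent distinct elements of $F$. Then for some $N$ there is a substitution $X\to M_N(\Q)$ under which the values of $t_1,\ldots,t_k$ are linearly independent.
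\end{thm}

To prove it we need an inner product on the span of a finite subset of $F$, with respect to which right multiplication by $x^*$ is adjoint to right multiplication by $x$. The difficulty is positive definiteness, and the combinatorial reason for it is established in Section \ref{subsect:convex}. The matrices are constructed in Section \ref{subsect:rep}, and we deduce the completeness of Penrose's equations in Section~\ref{subsect:cons}.

\subsection{Convexity}\label{subsect:convex}

We begin with the groupoids $G_n$. Let $H_n$ be the set of Hermitian elements of $G_n$.

\begin{lemma}\label{lem:convex}
For each $n\geq0$ there is a map $w_n$ from $H_n$ to a totally ordered set $\Lambda_n$ with the following property. If $\pi\in V_n$, and if $\al,\be:o\to\pi$ are distinct descending morphisms with $\al^*\be\in H_n$, then
\[
w_n(\al^*\be)<\max\big(w_n(\al^*\al),w_n(\be^*\be)\big).
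\]
\end{lemma}

\begin{proof}
The only descending morphism $o\to o$ is $1_o$, so the condition is vacuous for $n=0$. Now let $n\geq1$, and suppose $w_{n-1}$ is given.

Adjoin a new greatest element $\infty$ to $\Lambda_{n-1}$, and let $A$ be the free abelian group with basis $\{[l]:l\in\Lambda_{n-1}\cup\{\infty\}\}$. We make $A$ a totally ordered group by declaring a non-zero element to be positive if the greatest $l$ occurring in it has positive coefficient. Define a functor $\nu:G_n\to A$ by
\[
\nu(c_\si)=-[\infty]\AND\nu(b_{\si,h})=[w_{n-1}(h)]-[w_{n-1}(1_{\si^-})].
\]
The second formula remains valid for $h=1_{\si^-}$, and we have $\nu(g^*)=\nu(g)$ for all $g\in G_n$. Let $\theta:G_n\to G_n$ be the functor that fixes each $c$-edge and squares each $b$-edge. It preserves the involution, and is injective because it sends non-empty reduced paths to non-empty reduced paths. We order $\Lambda_n=A\times\mathbb N$ lexicographically, and put
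\[
w_n(h)=\big(\nu(h),|\theta(h)|\big)\qquad\text{for $h\in H_n$.}
\]

Let $\al$ and $\be$ be as in the statement, and write $\al=\al_1\de_\si g$ and $\be=\be_1\de_\tau k$, with $\al_1,\be_1$ descending and $g,k\in G_n$. Put $p=\al_1^*\al_1$ and $q=\be_1^*\be_1$, which belong to $H_{n-1}$ by Lemma \ref{lem:desc}. Then
\[
\al^*\al=g^*b_{\si,p}g,\qquad\be^*\be=k^*b_{\tau,q}k\AND\al^*\be=g^*mk,\qquad\text{where }m=\de_\si^*\al_1^*\be_1\de_\tau.
\]
Since $\al^*\be\in G_n$ we have $m\in G_n$. Consider
\[
\Delta=\nu(\al^*\al)+\nu(\be^*\be)-2\nu(\al^*\be)=\nu(b_{\si,p})+\nu(b_{\tau,q})-2\nu(m).
\]
If $\Delta>0$, then the desired inequality already holds in the first coordinate. By \eqref{eq:depth}, the depth of $\al_1^*\be_1$ is $n$ or $n-1$.

\pfcase1 Suppose $\al_1^*\be_1$ has depth $n$, and follow the rewriting of this word to its normal form. Initially all entries have level less than $n$, and no entry of level greater than $n$ ever appears. An application of \ref{R2} replaces one entry by a $c$-edge. An application of \ref{R1} replaces three consecutive entries $g_1,h,g_2$ by one of the form $g_1b_{\kappa,h}g_2$, whose level is that of $g_1$ and $g_2$. So at every stage, each entry of level $n$ is a product of edges, with no inverses, at least one of which is a $c$-edge. The normal form is therefore $h_1\de_\kappa g_0\de_\mu^*h_2$, where $[\infty]$ has negative coefficient in $\nu(g_0)$. Now
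\[
m=(\de_\si^*h_1\de_\kappa)\,g_0\,(\de_\mu^*h_2\de_\tau).
\]
As $m$ has depth $n$, both bracketed factors must be left sides of \ref{R1}. Thus $[\infty]$ has negative coefficient in $\nu(m)$, and $\Delta>0$.

\medskip
In the remaining cases $h=\al_1^*\be_1$ belongs to $G_{n-1}$. Since $m=\de_\si^*h\de_\tau$ has depth $n$, we must have $\si=\tau$, $h\in H_{n-1}$ and $m=b_{\si,h}$. Hence
\[
\Delta=[w_{n-1}(p)]+[w_{n-1}(q)]-2[w_{n-1}(h)].
\]

\pfcase2 If $\al_1\neq\be_1$, then $w_{n-1}(h)<\max(w_{n-1}(p),w_{n-1}(q))$ by induction, and again $\Delta>0$.

\pfcase3 If $\al_1=\be_1$, then $p=q=h$ and $g\neq k$. Here $\Delta=0$, so the inequality holds in the first coordinate unless $\nu$ takes the same value on $\al^*\al$, $\be^*\be$ and $\al^*\be$. It is therefore enough to prove it in the second coordinate. Put $a_1=b_{\si,h}\theta(g)$ and $a_2=b_{\si,h}\theta(k)$. These are distinct, and
\[
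\theta(\al^*\al)=a_1^*a_1,\qquad\theta(\be^*\be)=a_2^*a_2\AND\theta(\al^*\be)=a_1^*a_2.
\]
By \eqref{eq:len} we have $|a_1^*a_2|\leq|a_1|+|a_2|\leq\max(|a_1^*a_1|,|a_2^*a_2|)$. If equality held throughout, then $|a_1|=|a_2|$, and there would be no cancellation in $a_1^*a_2$ or in $a_2^*a_1$. But these two products are equal, because $\al^*\be$ is Hermitian. Comparing their second halves would give $a_1=a_2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:convex}
There is a map $w$ from the Hermitian elements of $F$ to a totally ordered set such that, whenever $u,v\in F$ are distinct and $uv^*$ is Hermitian,
\[
w(uv^*)<\max\big(w(uu^*),w(vv^*)\big).
\]
\end{prop}

\begin{proof}
Order the disjoint union of the sets $\Lambda_n$ so that $\Lambda_0>\Lambda_1>\Lambda_2>\cdots$. By uniqueness of normal forms, a Hermitian element $h\in F$ of depth $n$ has its core $g$ in $H_n$, and we put $w(h)=w_n(g)$.

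Lemma \ref{lem:desc} shows that $\dep(uu^*)=\dep(u)$ and $\dep(vv^*)=\dep(v)$. So by \eqref{eq:depth} the inequality holds unless $u$, $v$ and $uv^*$ all have the same depth $n$. In that case write $u=\lam\al^*$ and $v=\mu\be^*$, where $\lam,\mu$ are trim and $\al,\be$ are descending, all four ending at level $n$. By \eqref{eq:depth} we have $\al^*\be\in G_n$, so the normal form of $uv^*$ is $\lam(\al^*\be)\mu^*$. Since $uv^*$ is Hermitian, it follows that $\lam=\mu$ and $\al^*\be\in H_n$. Hence $\al$ and $\be$ have the same target, and they are distinct as $u\neq v$. The cores of $uu^*$ and $vv^*$ are $\al^*\al$ and $\be^*\be$, and Lemma \ref{lem:convex} completes the proof.
\end{proof}

\subsection{The representations}\label{subsect:rep}

For a subset $U$ of $F$, we write $\Q U$ for the rational vector space with basis $U$.

\begin{lemma}\label{lem:GNS}
For any finite non-empty $U\subseteq F$, there is a positive definite inner product on $\Q U$, and there are linear operators $\wt x$ on $\Q U$ $(x\in X)$, such that for all $u\in U$,
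\[
u\wt x=ux\ \text{ if }ux\in U,\AND u\wt x^*=ux^*\ \text{ if }ux^*\in U.
\]
\end{lemma}

\begin{proof}
Let $l_1<\cdots<l_s$ be the values of $w$ on the Hermitian elements of the form $uv^*$, with $u,v\in U$. Choose positive integers $r_1,\ldots,r_s$ with $r_{i+1}>|U|^2r_i^2$. Define $\psi:F\to\Z$ by $\psi(h)=r_i$ if $h$ is Hermitian and $w(h)=l_i$, and $\psi(h)=0$ for all other $h$. Then $\langle u,v\rangle=\psi(uv^*)$ determines a symmetric bilinear form on $\Q F$, and
\begin{equation}\label{eq:adj}
\langle\xi a,\eta\rangle=\langle\xi,\eta a^*\rangle\qquad\text{for all $\xi,\eta\in\Q F$ and $a\in F$.}
\end{equation}
Each $u\in U$ has $\langle u,u\rangle\geq1$, and Proposition \ref{prop:convex} gives
\[
|U|^2\langle u,v\rangle^2<\langle u,u\rangle\langle v,v\rangle\qquad\text{for distinct $u,v\in U$.}
\]
Thus the Gram matrix of $U$, rescaled to have diagonal entries $1$, has all other entries less than $1/|U|$ in absolute value. It is therefore positive definite.

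For $a\in F$, let $L_a$ be the operator on $\Q U$ defined by $\langle\xi L_a,\eta\rangle=\langle\xi a,\eta\rangle$ for all $\xi,\eta\in\Q U$. Then $uL_a=ua$ whenever $u,ua\in U$, and \eqref{eq:adj} says that the adjoint of $L_a$ is $L_{a^*}$. We take $\wt x=L_x$.
\end{proof}

The space $\Q U$ has an orthogonal basis, and every positive rational is a sum of four rational squares. So $\Q U$ embeds isometrically in $\Q^N$ with its standard inner product, where $N=4|U|$. Extending operators by zero on the orthogonal complement, we identify the operators on $\Q U$ with a $*$-regular subsemigroup of $M_N(\Q)$, and this identification is linear.

For a term $t$ over $X$, we write $\wt t$ for its value under the substitution $x\mapsto\wt x$, and simply $t$ for its value in $F$.

\begin{lemma}\label{lem:terms}
For each term $t$ and each $u\in F$ there is a finite set $U(t,u)\subseteq F$, containing $u$ and~$ut$, such that $u\wt t=ut$ whenever Lemma \ref{lem:GNS} is applied to a finite set $U\supseteq U(t,u)$.
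\end{lemma}

\begin{proof}
We prove this for $t$ and $t^*$ together, by induction on $t$. For a variable it is Lemma \ref{lem:GNS}, and the case $t=s^*$ is immediate. For $t=s_1s_2$ take $U(s_1,u)\cup U(s_2,us_1)$, and similarly for $t^*=s_2^*s_1^*$.

Now let $t=s^+$, and put $v=us^+$ and $z=vs^{+*}$. By \eqref{eq:basic}, in $F$ we have $zs^*=v$ and $vss^*=us^*$. Take
\[
U(t,u)=U(s^*,z)\cup U(s,v)\cup U(s^*,vs)\cup U(s^*,u).
\]
If $U$ contains this set, then the operator $a=\wt s$ satisfies $za^*=v$ and $vaa^*=ua^*$. Applying \eqref{eq:basic} to $a$, we obtain
\[
ua^+=ua^*a^{+*}a^+=vaa^*a^{+*}a^+=vaa^+=za^*aa^+=za^*=v,
\]
as required. The same argument, with $s^*$ in place of $s$, deals with $t^*=s^{*+}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:GNS} to $U=U(t_1,1)\cup\cdots\cup U(t_k,1)$. By Lemma \ref{lem:terms}, the operators $\wt t_1,\ldots,\wt t_k$ send the basis vector $1$ to the distinct basis vectors $t_1,\ldots,t_k$. They are therefore linearly independent, and so are the corresponding matrices.
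\end{proof}

\subsection{Consequences}\label{subsect:cons}

\begin{cor}\label{cor:main}
For terms $s$ and $t$, the following are equivalent, and can be decided in polynomial time:
\begin{enumerate}
\item\label{m1} $s=t$ follows from \eqref{eq:P} and \eqref{eq:I},
\item\label{m2} $s=t$ holds in $M_n(\mathbb C)$ for all $n$,
\item\label{m3} $s=t$ holds in $M_n(\Q)$ for all $n$.
\end{enumerate}
Every $*$-regular semigroup is a homomorphic image of a subalgebra of a direct product of monoids of the form $M_n(\Q)$.
\end{cor}

\begin{proof}
The implications \ref{m1}$\Rightarrow$\ref{m2}$\Rightarrow$\ref{m3} are clear, and \ref{m3}$\Rightarrow$\ref{m1} follows from Theorems \ref{thm:free} and~\ref{thm:main}. The algorithm is that of Theorem \ref{thm:WP}. The last assertion now follows from Birkhoff's Theorem \cite{BS}.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} also covers linear identities: a complex linear combination of terms vanishes on matrices of all sizes if and only if it vanishes once terms with equal normal forms are collected. By padding with zeros, all of this applies equally to identities for rectangular matrices of arbitrary compatible formats.
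\end{rem}

\begin{rem}\label{rem:diagram}
Homomorphic images cannot be omitted from Corollary \ref{cor:main}. If projections $p,q\in M_n(\mathbb C)$ satisfy $pqp=p$, then $(p-pq)(p-pq)^*=0$, and so $pq=p$. This implication passes to direct products and subalgebras, but it fails for the two standard generators of the Temperley--Lieb monoid of degree $3$, with its canonical involution. Twisting removes the obstruction. The partition monoid $\mathcal P_n$ has an injective involution-preserving map $a\mapsto\ol a$ to zero-one matrices of size $2^n$, with $\ol a\,\ol b=2^{\Phi(a,b)}\ol{ab}$, where $\Phi$ counts floating components (see \cite{EJK}). So $(i,a)\mapsto2^i\ol a$ embeds the twisted monoid $\Z\times_\Phi^1\mathcal P_n$ of \cite{EA}, with the involution $(i,a)\mapsto(i,a^*)$, in $M_{2^n}(\Q)$. Theorem \ref{thm:main} shows that \emph{every} $*$-regular semigroup has a $*$-regular cover whose elements are separated by matrix representations.
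\end{rem}

\section{Matrices of fixed size}\label{sect:NFB}

The identity $\br(y^n)=\br(y^{n+1})$ holds for $n\times n$ matrices but not for larger ones. So the varieties generated by the monoids $M_n(\mathbb C)$ form a strictly increasing chain, whose join is finitely based by Corollary \ref{cor:main}. We now show that, from $n=2$ onwards, no member of the chain is finitely based.

\begin{thm}\label{thm:NFB}
Let $n\geq2$, and let $K$ be a subfield of $\mathbb C$ closed under conjugation. Then neither $(M_n(K),\cdot,{}^*,{}^+)$ nor $(M_n(K),\cdot,{}^+)$ has a basis of identities in finitely many variables. In particular, neither is finitely based.
\end{thm}

Fix $k\geq1$ and an even integer $m>3k+6$. In Section \ref{subsect:id} we give an identity of $M_n(K)$ that involves only $\cdot$ and ${}^+$. In Section \ref{subsect:crit} we construct a $*$-regular semigroup that violates it, yet satisfies every identity of $M_n(K)$ in at most $k$ variables. As $k$ is arbitrary, this proves the theorem for both signatures. The notation of Sections \ref{sect:free} and \ref{sect:matrices} is no longer in force.

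\subsection{The identities}\label{subsect:id}

Take variables $x_1,x_2,y,a_1,\ldots,a_m$. Let $e=\br(y^{n-2})$ and $f=\br(y^{n-1})$, where $e$ is the empty word if $n=2$. Define
\[
u_1=a_1\,e\,a_2\,f\,a_3\,e\cdots e\,a_m\AND u_2=a_1\,f\,a_2\,e\,a_3\,f\cdots f\,a_m,
\]
in each of which $e$ and $f$ alternate, and put $z_i=fx_1u_ix_2f$ for $i=1,2$.

\begin{lemma}\label{lem:id}
The identity $z_1z_2=z_2z_1$ holds in $M_n(K)$.
\end{lemma}

\begin{proof}
Consider any substitution. If $e=f$, then $z_1=z_2$. Otherwise $y^{n-2}$ and $y^{n-1}$ have different row spaces, so the row spaces of $y^0,y^1,\ldots,y^{n-1}$ strictly decrease, and $f$ has rank at most $1$. In this case $z_1$ and $z_2$ are scalar multiples of $f$.
\end{proof}

\subsection{The critical semigroups}\label{subsect:crit}

We write $I$ for an identity matrix of any size, and use three monoids of rational matrices:
\begin{itemize}
\item $R\subseteq M_n(\Q)$ consists of the matrices of rank at most $1$, and the scalar multiples of partial permutation matrices.
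\item $B$ consists of $0$, $I$ and the matrix units $D_{pq}$ $(0\leq p,q<2^l)$ of size $2^l$, where $2^l>m$.
\item $H$ is the group generated by $g=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{itemize}
Let $W$ be the set of Kronecker products with factors from $R$, $R$, $B$ and $H$, in that order. It is closed under multiplication, transposition and rational scalars, and for each $u\in W$ the matrix $u^+$ is a rational multiple of $u^*$. So $W$ is a $*$-regular monoid. Each element of $B$ is a Kronecker product of $l$ matrices of size $2$, and $M_2(\Q)$ embeds in $M_n(K)$. Hence $W$ is a subalgebra of a homomorphic image of $M_n(\Q)^2\times M_2(\Q)^{l+1}$, and so satisfies every identity of $M_n(K)$.

In terms of the $n\times n$ matrix units $E_{ij}$, define the following elements of $R$:
\begin{gather*}
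P=E_{11},\qquad Q=E_{11}+E_{22},\qquad S=E_{12}+E_{21},\qquad Y=E_{11}+\sum_{i=3}^nE_{i,i-1},\\
C=\tfrac12(E_{11}+E_{12}+E_{21}+E_{22}),\qquad N=\tfrac12(E_{11}-E_{12}+E_{21}-E_{22}).
\end{gather*}
Note that $N^2=0$ and $PNP=\frac12P$. For even $i$ put $\Pi_i=P$ and $N_i=Q$, and for odd $i$ put $\Pi_i=I-P$ and $N_i=N$. For $1\leq j\leq m$, let
\[
\Om_j=I+\sum_{i=0}^{j-1}\Pi_i\ot I\ot D_{ii}\ot(g-I).
\]
This is a diagonal matrix with diagonal entries $\pm1$, so the map $u\mapsto u^{(j)}=\Om_ju\Om_j$ preserves all three operations. Now define
\[
y=Y\ot Y\ot I\ot I,\qquad a_i=S\ot N_i\ot D_{i-1,i}\ot I\quad(1\leq i\leq m),\qquad c=c_0\Om_1,
\]
where $c_0=C\ot P\ot D_{m0}\ot h$. Let $T$ be the set of rational multiples of products of $y,a_1,\ldots,a_m,c$ and their transposes. At this matrix $y$, the terms $e$ and $f$ take the values
\[
e=Q\ot Q\ot I\ot I\AND f=P\ot P\ot I\ot I.
\]
Since $Y$ and $Q$ commute with $P$, each map $u\mapsto u^{(j)}$ fixes $y$, $e$ and $f$. Since $\Om_jc_0=c_0$ and $c_0\Om_j=c_0\Om_1$, we also have $c^{(j)}=c_0\in W$ for every $j$.

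By a \emph{path} we mean a non-zero product of one or more of the matrices $a_i$ and $a_i^*$.

\begin{lemma}\label{lem:path}
Every path has the form $w=A\ot A'\ot D_{pq}\ot I$, with $|p-q|\leq3$. For $1\leq j\leq m$:
\begin{enumerate}
\item\label{p1} $w^{(j)}=w$ unless $\min(p,q)<j\leq\max(p,q)$,
\item\label{p2} $(fw)^{(j)}\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The third factors describe a walk from $p$ to $q$ in $\{0,\ldots,m\}$, with steps $\pm1$. The matrix $A'$ is a product of copies of $Q$, $N$ and $N^*$. It is non-zero, so $N$ and $N^*$ occur alternately, and their numbers of occurrences differ by at most $1$. This difference is the number of odd $i$ with $\min(p,q)<i\leq\max(p,q)$, and hence $|p-q|\leq3$.

We have $A=S$ if $p-q$ is odd, and $A=Q$ otherwise; in both cases $\Pi_pA=A\Pi_q$. Put
\begin{equation}\label{eq:twist}
w'=w+\Pi_pA\ot A'\ot D_{pq}\ot(g-I).
\end{equation}
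Then $\Om_jw$ is $w'$ if $p<j$, and is $w$ otherwise. Similarly $w\Om_j$ is $w'$ if $q<j$, and is $w$ otherwise. So $w$ commutes with $\Om_j$ unless exactly one of $p$ and $q$ is less than $j$, in which case $w^{(j)}=w'$. This gives \ref{p1}. For \ref{p2}, note that $fw\in W$, and that $fw'$ is $P A\ot PA'\ot D_{pq}\ot g$ if $p$ is even, and is $fw$ if $p$ is odd.
\end{proof}

\begin{lemma}\label{lem:local}
The set $T$ is a $*$-regular semigroup, and it satisfies every identity of $M_n(K)$ in at most $k$ variables.
\end{lemma}

\begin{proof}
Let $J=\{4,\ldots,m-3\}$, so that $|J|>3k$. We claim that for each $u\in T$ we have $u^{(j)}\in W$ for all but at most three $j\in J$. Given this, $u^+$ is a rational multiple of $u^*$, so $T$ is closed under~${}^+$. Moreover, any $k$ elements of $T$ are sent into $W$ by a single map $u\mapsto u^{(j)}$, so the subalgebra they generate embeds in $W$. The lemma follows.

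To prove the claim, we may assume that $u$ is a non-zero product of the generators and their transposes, not all of which are $y$ or $y^*$. Each $a_i$, and also $c$, is fixed by multiplication by $e$ on either side. Any product $Z$ of copies of $Y$ and $Y^*$ is a partial permutation matrix fixing the first basis vector, so $QZQ\in\{P,Q\}$. Thus $eve\in\{e,f\}$ for any product $v$ of copies of $y$ and $y^*$. It follows that $u=v_1u_0v_2$, where $v_1$ and $v_2$ are possibly empty products of copies of $y$ and $y^*$, and $u_0$ is a product of matrices $a_i$, $a_i^*$, $c$, $c^*$ and $f$. As $v_i^{(j)}=v_i\in W$, it is enough to consider $u_0$.

If $u_0$ is a path, then the claim follows from Lemma \ref{lem:path}\ref{p1}. Otherwise $u_0=w_0r_1w_1\cdots r_sw_s$, where $s\geq1$, each $r_i\in\{f,c,c^*\}$, and each $w_i$ is a path or is empty. Since $r_1r_1^*r_1=r_1$, we have
\[
u_0=(r_1^*w_0^*)^*\cdot r_1^*\cdot(r_1w_1)\cdots(r_sw_s).
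\]
So it suffices to show that $(rw)^{(j)}\in W$ for all $j\in J$, whenever $r\in\{f,c,c^*\}$, and $w$ is a path with $rw\neq0$. For $r=f$ this is Lemma \ref{lem:path}\ref{p2}. In the notation of that lemma, if $r=c$ then $p=0$ and $q\leq3<j$, while if $r=c^*$ then $p=m$ and $q\geq m-3\geq j$. In both cases $w^{(j)}=w$, and so $(rw)^{(j)}=r^{(j)}w\in W$.
\end{proof}

\begin{lemma}\label{lem:fail}
The identity $z_1z_2=z_2z_1$ fails in $T$.
\end{lemma}

\begin{proof}
Substitute the matrices $y$ and $a_i$ for the variables of the same names, and put $x_1=c^*c$ and $x_2=c$. We calculate after applying $u\mapsto u^{(1)}$. This map fixes $e$, $f$ and $a_2,\ldots,a_m$. It sends $x_1$ to $C\ot P\ot D_{00}\ot I$ and $x_2$ to $c_0$, and by \eqref{eq:twist},
\[
a_1^{(1)}=E_{12}\ot N\ot D_{01}\ot g+E_{21}\ot N\ot D_{01}\ot I.
\]
Right multiplication by $ea_2f$ annihilates the second summand, and right multiplication by $f$ annihilates the first. Hence
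\[
u_1^{(1)}=P\ot(NP)^{m/2-1}N\ot D_{0m}\ot g\AND u_2^{(1)}=E_{22}\ot(NP)^{m/2}\ot D_{0m}\ot I.
\]
Since $PCPCP=PCE_{22}CP=\frac14P$ and $PNP=\frac12P$, it follows that
\[
z_1^{(1)}=2^{-2-m/2}\,P\ot P\ot D_{00}\ot gh\AND z_2^{(1)}=2^{-2-m/2}\,P\ot P\ot D_{00}\ot h.
\]
These do not commute, because $gh\cdot h=g$ and $h\cdot gh=-g$.
\end{proof}

Lemmas \ref{lem:id}, \ref{lem:local} and \ref{lem:fail} complete the proof of Theorem \ref{thm:NFB}.

\end{document}
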